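\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[colorlinks=true,allcolors=teal]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\spn}{\mathrm{span}}
\renewcommand{\d}{\mathrm{d}}

\title{Minimization Prophet Inequalities with Bounded Costs:\\ Order Selection, Multiple Units, and Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the cost-minimization prophet inequality, a buyer sees independent random costs one at a time and is required to make a purchase. For one item and costs in $[1,b]$, Li and Wu (2026) showed that the optimal competitive ratio is about $b^{1/e}$ for IID costs, and $\Theta(\sqrt b)$ for non-identical costs in adversarial or random order. We determine the optimal exponent of $b$ in three further settings.

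First, a buyer who chooses the arrival order achieves the ratio $b^{1/e}$ for \emph{arbitrary} independent costs. Order selection therefore closes the polynomial gap to the IID case, and the best of $O(\ln^2 b)$ random orders is within a constant factor of this guarantee. Second, when $k$ out of $n$ IID costs must be bought, the optimal ratio over all $k$ and $n$ is $b^{\gamma+o(1)}$, where $\gamma=e^{-2a}\approx0.3753$ and $a+\sinh a=1$. Since $\gamma>1/e$, buying several units is polynomially harder than buying one. Third, when a basis of a matroid must be bought, the optimal ratio is $b^{1/2+o(1)}$ even for IID costs in random order, which is the exponent for adversarial costs.
\end{abstract}

\section{Introduction}

A prophet inequality compares an online algorithm, which must irrevocably accept or reject each of $n$ independent random variables, with a prophet who sees all of them in advance. When the goal is to maximize the accepted value, the optimal ratio is $1/2$ in a fixed order~\cite{KS77} and about $0.745$ for independent and identically distributed (IID) values~\cite{HK82,CFHOV21}. Much of the later theory asks what happens when the algorithm chooses the order~\cite{Hil83,PT22,PT26}, accepts $k$ values~\cite{Ala14}, or faces a matroid constraint~\cite{KW12}.

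When the variables are costs and one of them must be accepted, no constant ratio is possible, even for IID costs~\cite{EHLM17,LM24}. Li and Wu~\cite{LW26} made this quantitative for \emph{$b$-bounded} costs, that is, costs in $[1,b]$. For $n$ IID costs the optimal ratio is $b^{(1-1/n)^n}$ up to a factor $1+\ln b$, so the worst-case exponent of $b$ is $1/e$. For non-identical costs the exponent rises to $1/2$, and a uniformly random arrival order does not lower it.

The exponent $1/2$ needs no stochastic assumption at all: a reservation price of $\sqrt b$ achieves it against adversarial costs~\cite{EFKT01}. So the only setting in which randomness of the costs is known to improve the exponent is that of one item with identical distributions. Many purchasing problems fall outside this setting.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Sequential Procurement:} A firm has to fill an order and asks its suppliers for quotes, each of which expires if it is not taken at once. The suppliers have different price distributions, but the firm decides whom to call first. A large order may need several suppliers, perhaps with at most one from each region.
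\end{tcolorbox}

This leads to two questions. The first is the minimization counterpart of the long-studied question of whether order selection matches the IID bound.
\begin{center}
\emph{If the algorithm chooses the order, are non-identical costs as easy as IID costs?}

\smallskip
\emph{Does the exponent $1/e$ survive when several items must be bought?}
\end{center}

\subsection{Our Contributions}

We answer the first question positively and the second negatively, with tight exponents in each case (Table~\ref{tab}). Let $\OPT$ be the expected cost of the prophet. For a permutation $\sigma$, let $V_\sigma$ be the expected cost of the optimal stopping rule for the arrival order $\sigma$.

\begin{theorem}\label{thm:order}
For any independent $b$-bounded costs and a uniformly random permutation $\sigma$,
\[
\E_\sigma\left[\ln\frac{V_\sigma}{\OPT}\right]\le\frac1e\cdot\ln\frac b\OPT .
\]
In particular, order selection achieves a competitive ratio of $b^{1/e}$. This is optimal up to a factor $1+\ln b$.
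\end{theorem}

The best previous guarantee for this model was $O(\sqrt b)$. Theorem~\ref{thm:order} also explains the random-order lower bound of~\cite{LW26}. The arithmetic mean of $V_\sigma/\OPT$ can be $\Omega(\sqrt b)$, but its geometric mean never exceeds $b^{1/e}$. As a result, a good order can be found by sampling (Section~\ref{ssec:sample}). The IID case is not the worst case for each fixed $n$: for $n=2$ we show that the optimal exponent is $1/3$, compared with $1/4$ for IID costs.

We next consider buying $k$ of $n$ IID costs. For maximization the guarantees improve with $k$~\cite{Ala14}, which suggests that a single unit should be the hardest case. For minimization this is false, and a new constant appears. Define $a\approx0.4901$ and $\gamma\approx0.3753$ by
\begin{equation}\label{eq:a}
a+\sinh a=1,\qquad \gamma=e^{-2a}.
\end{equation}
Since $\sinh a>a$, we have $2a<1$, and so $\gamma>1/e\approx0.3679$.

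\begin{theorem}\label{thm:multi}
For all $k\le n$ and every known $b$-bounded distribution, there is an algorithm that buys $k$ of $n$ IID costs with competitive ratio $O\big(b^{\gamma}(1+\ln b)^{30}\big)$. For $k=\lceil\ln^3b\rceil$ and $n=2k$, every algorithm has competitive ratio at least $b^{\gamma}e^{-O(\sqrt{\ln b})}$.
\end{theorem}

We have not optimized the logarithmic factor. Our last result shows that under a matroid constraint, IID costs and random order together do not improve the exponent.

\begin{theorem}\label{thm:matroid}
For every matroid, there is a deterministic algorithm that buys a basis with competitive ratio $\sqrt b$, for arbitrary costs in $[1,b]$ and any arrival order. There are truncated partition matroids with IID $b$-bounded costs and uniformly random arrival order on which every algorithm has competitive ratio at least $\sqrt b\cdot e^{-O(\ln^{3/4}b)}$.
\end{theorem}

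\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
Purchase & Costs & Order & Exponent & Reference\\
\midrule
one item & IID & any & $1/e$ & \cite{LW26}\\
one item & independent & adversarial or random & $1/2$ & \cite{LW26}\\
one item & independent & chosen & $1/e$ & Theorem~\ref{thm:order}\\
$k$ items & IID & any & $\gamma\approx0.3753$ & Theorem~\ref{thm:multi}\\
matroid basis & IID & adversarial or random & $1/2$ & Theorem~\ref{thm:matroid}\\
\bottomrule
\end{tabular}
\caption{Exponent $c$ means that the optimal ratio, over instances of all sizes, is $b^{c+o(1)}$ as $b\to\infty$.}
\label{tab}
\end{table}

\subsection{A Technical Overview}

\paragraph{Order selection.}
Li and Wu analyze IID costs through the recursion $V_t\le\OPT^{1/n}V_{t-1}^{1-1/n}$, where $V_t$ is the optimal cost with $t$ variables. In terms of $u=\ln(V/\OPT)$, each variable lowers $u$ by at least $u/n$. For non-identical costs, variable $i$ lowers $u$ by some amount $h_i(u)$, and only the sum is controlled: $\sum_ih_i(u)\ge u$. The difficulty is that each variable can be used just once, so the variables that are useful at the current value of $u$ may already be spent. We run the backward recursion in random order and use the fact that $h_i$ is non-decreasing. The trajectory that has not yet used variable $i$ lies above the true trajectory, so $i$ makes at least as much progress there. This gives $\frac{\d}{\d t}\E[u]\le-\E[u]$ over one unit of time.

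\paragraph{Multiple units.}
Informally, an algorithm aiming for ratio $R$ can pay $x\cdot\OPT$ only on histories of probability about $R/x$. It must therefore wait for bad luck before raising its price. With one unit there is only one unlucky history, in which everything is rejected. With many units, cheap offers can be plentiful at first and scarce later, which delays the warning. Optimizing over such histories gives~\eqref{eq:a}, and a change of measure turns this into a lower bound. Our algorithm sets its threshold as a function of one number, its backlog relative to a target pace. The main step in its analysis is an inequality for Bernoulli relative entropy (Lemma~\ref{lem:KL}), which shows that no pair $(k,n)$ has a worse exponent than the Gaussian limit.

\paragraph{Matroids.}
A matroid can postpone the warning almost to the end. In our instance, the number of parallel classes with no cheap offer decays predictably until the last $o(1)$ fraction of the arrivals. By then it is too late for a higher price to help.

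\subsection{Related Works}

\paragraph{Cost Minimization.}
The closest work is~\cite{LW26}, from which we take the model and the lower bound in Theorem~\ref{thm:order}. Livanos and Mehta~\cite{LM24,LM25} give distribution-dependent guarantees for IID costs, including a constant ratio for $k\ge\log n$ units under extreme value assumptions. Those results fix the distribution and let $n$ grow, whereas we take the worst case over distributions. Azar, Biran and Fiat~\cite{ABF26} allow several selections and charge only the cheapest, and Azar and Biran~\cite{AB26} give the algorithm extra copies of the instance. Adversarial prices in a bounded range are the subject of online search~\cite{EFKT01} and $k$-search~\cite{LPS09}. The upper bound in Theorem~\ref{thm:matroid} is a direct extension of the reservation price rule of~\cite{EFKT01}; the main content of that theorem is the lower bound.

\paragraph{Order Selection for Maximization.}
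The model is due to Hill~\cite{Hil83}. Peng and Tang~\cite{PT22} obtained the ratio $0.7251$, Bubna and Chiplunkar~\cite{BC23} obtained $0.7258$, and Peng and Tang~\cite{PT26} recently reached $0.74500001$, against the IID bound of about $0.74544$. Their algorithms may end without accepting anything, so these guarantees do not transfer to costs.

\paragraph{Techniques.}
Uniform arrival times, and the comparison with a process in which one item is absent, are familiar from prophet secretary analyses such as~\cite{EHKS18}. We apply them to the logarithm of the backward recursion. Exponential potentials for a backlog are standard in drift analysis~\cite{Haj82}. Bounding an even function by a tangent in the squared variable, as we do in Lemma~\ref{lem:KL}, is the device behind the Jaakkola--Jordan bound~\cite{JJ00}.

\subsection{Organization}
Section~\ref{sec:prelim} gives the model and two tools. Sections~\ref{sec:order}, \ref{sec:multi} and~\ref{sec:matroid} prove Theorems~\ref{thm:order}, \ref{thm:multi} and~\ref{thm:matroid}, and can be read independently of one another.

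\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.}
There are $n$ independent costs $X_1,\ldots,X_n\in[1,b]$ with known distributions. They are revealed one at a time, and each is irrevocably accepted or rejected on arrival. The algorithm must accept exactly one element (Section~\ref{sec:order}), exactly $k$ elements (Section~\ref{sec:multi}), or a basis of a known matroid (Section~\ref{sec:matroid}). It pays the sum of the accepted costs and may use internal randomness. Under \emph{order selection} it also chooses the arrival order before seeing any cost.

\paragraph{Notations.}
We write $\ALG$ for the expected cost of the algorithm and $\OPT$ for the expected cost of the cheapest feasible set. The competitive ratio is the supremum of $\ALG/\OPT$. Throughout, $L=\ln b$, and $D(p\|u)=p\ln\frac pu+(1-p)\ln\frac{1-p}{1-u}$. All constants in $O(\cdot)$ are absolute.

For IID costs with CDF $F$ and quantile function $Q$, we write $X_t=Q(U_t)$ with $U_1,\ldots,U_n$ independent and uniform on $[0,1]$. An algorithm can generate $U_t$ by sampling uniformly from $[F(X_t-),F(X_t)]$.

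\begin{lemma}\label{lem:opt}
For buying $k$ of $n$ IID costs, $\OPT=n\int_0^1Q(u)W(u)\,\d u$, where $W(u)=\Pr[\Bin(n-1,u)\le k-1]$.
\end{lemma}
\begin{proof}
The prophet buys $X_t$ exactly when at most $k-1$ other quantiles are below $U_t$. Condition on $U_t=u$ and sum over $t$.
\end{proof}

\begin{lemma}[Zubkov and Serov~\cite{ZS13}]\label{lem:ZS}
Let $1\le j<n$ and $j/n\le u<1$, let $J=nD(j/n\,\|\,u)$, and let $\Phi$ be the standard normal CDF. Then
\[
\Pr[\Bin(n,u)\le j]\ge\Phi(-\sqrt{2J})\ge\frac{e^{-J}}{3(1+\sqrt{2J})}.
\]
\end{lemma}
The first inequality is their theorem. The second is the usual bound $\Phi(-x)\ge\Phi'(x)/(1+x)$ for $x\ge0$.

\section{Order Selection with Non-IID Distributions}\label{sec:order}

Let $T_i(v)=\E[\min\{X_i,v\}]$ for $v>0$. By backward induction,
\[
V_\sigma=T_{\sigma(1)}\circ T_{\sigma(2)}\circ\cdots\circ T_{\sigma(n)}(b).
\]
This cost is attained by accepting the $t$-th arrival when it is at most $T_{\sigma(t+1)}\circ\cdots\circ T_{\sigma(n)}(b)$. For $t=n$ the threshold is $b$.

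\subsection{Upper Bound on the Competitive Ratio}

We pass to a logarithmic scale. For $u\in\mathbb R$, define
\[
f_i(u)=\ln\frac{T_i(\OPT\cdot e^u)}{\OPT},\qquad h_i(u)=u-f_i(u).
\]
With $u_0=\ln(b/\OPT)$, we have $\ln(V_\sigma/\OPT)=f_{\sigma(1)}\circ\cdots\circ f_{\sigma(n)}(u_0)$.

\begin{lemma}\label{lem:h}
Each $f_i$ is non-decreasing, each $h_i$ is non-negative and non-decreasing, and $\sum_ih_i(u)\ge u$ for all $u$.
\end{lemma}
\begin{proof}
The first claim holds since $T_i$ is non-decreasing. With $v=\OPT\cdot e^u$, we have $e^{-h_i(u)}=\E[\min\{X_i/v,1\}]$, which is at most $1$ and non-increasing in $v$. By independence, and because a product of numbers in $[0,1]$ is at most each of its factors,
\[
e^{-\sum_ih_i(u)}=\E\Big[\prod_i\min\{X_i/v,1\}\Big]\le\frac{\E[\min_iX_i]}{v}=e^{-u}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Give each $i$ an independent uniform time $\tau_i\in[0,1]$. Let $u(t)$ be the result of applying to $u_0$ all maps $f_i$ with $\tau_i\le t$, in increasing order of time. Then $u(1)$ is distributed as $\ln(V_\sigma/\OPT)$. Let $u^{-i}(t)$ be the same process with $f_i$ omitted, which is independent of $\tau_i$. Since $f_i(u)\le u$ and all the maps are non-decreasing,
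\begin{equation}\label{eq:mono}
u^{-i}(t)\ge u(t)\quad\text{for all $i$ and $t$}.
\end{equation}

Almost surely the times are distinct, and at time $\tau_i$ the process drops by $h_i(u^{-i}(\tau_i))$. Hence $\phi(t)=\E[u(t)]$ satisfies
\[
\phi(t)=u_0-\sum_i\E\big[\mathbf 1(\tau_i\le t)\cdot h_i(u^{-i}(\tau_i))\big]
=u_0-\sum_i\int_0^t\E\big[h_i(u^{-i}(r))\big]\,\d r .
\]
Each integrand is a polynomial in $r$, so $\phi$ is differentiable. By~\eqref{eq:mono} and Lemma~\ref{lem:h},
\[
\phi'(t)=-\sum_i\E\big[h_i(u^{-i}(t))\big]\le-\E\Big[\sum_ih_i(u(t))\Big]\le-\phi(t).
\]
Thus $e^t\phi(t)$ is non-increasing and $\phi(1)\le u_0/e$, which is the claimed inequality. As $\OPT\ge1$, some order has $V_\sigma\le b^{1/e}\cdot\OPT$.

For optimality, Li and Wu~\cite[Theorem~3.2]{LW26} give for each $n\ge 2$ an IID instance on which every algorithm has ratio at least $b^{(1-1/n)^n}/(1+\ln b)$. The order is irrelevant for IID costs, and $(1-1/n)^n\to1/e$.
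\end{proof}

\subsection{Finding a Good Order}\label{ssec:sample}

Computing an optimal order is NP-hard already for maximization~\cite{ASZ20}. For our guarantee it is enough to sample. Fix $\epsilon\in(0,1)$.

\begin{tcolorbox}[title=Order Selection Algorithm]
\textbf{Sample $N=\lceil(1+L/\epsilon)\ln(b/\epsilon)\rceil$ independent uniform permutations.}
\begin{itemize}
\item Compute $V_\sigma$ for each of them by backward induction.
\item Use the permutation with the smallest $V_\sigma$, with its optimal thresholds.
\end{itemize}
\end{tcolorbox}

\begin{theorem}
This algorithm evaluates the functions $T_i$ a total of $nN$ times and has competitive ratio at most $e^\epsilon b^{1/e}+\epsilon$.
\end{theorem}
\begin{proof}
The variable $\ln(V_\sigma/\OPT)$ is non-negative with mean at most $L/e$. By Markov's inequality, it exceeds $L/e+\epsilon$ with probability at most $L/(L+\epsilon)=1-1/(1+L/\epsilon)$. All $N$ samples do so with probability at most $\epsilon/b$, and in that case the cost is still at most $b\le b\cdot\OPT$.
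\end{proof}

\subsection{The Case of Two Variables}

Two IID costs admit the ratio $b^{1/4}$~\cite{LW26}. The next result shows that Theorem~\ref{thm:order} cannot be proved by reducing to an IID instance of the same size.

\begin{theorem}
For $n=2$, the optimal competitive ratio under order selection is between $b^{1/3}/3$ and $b^{1/3}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:h} gives $f_1(u)+f_2(u)\le u$. Let $x_i=f_i(u_0)$ and assume $x_1\ge x_2$. If $x_2\le u_0/3$, then $f_1(x_2)\le u_0/3$. Otherwise $x_1<2u_0/3$, and
\[
f_1(x_2)+f_2(x_1)\le f_1(x_1)+f_2(x_1)\le x_1<2u_0/3 .
\]
In both cases one of the two orders has $\ln(V_\sigma/\OPT)\le u_0/3$.

For the lower bound, let $c=b^{1/3}$. Let $X_1=c^2$ with probability $1/c$, and $X_1=1$ otherwise. Let $X_2=c^3$ with probability $1/c$, and $X_2=c$ otherwise. Then $\OPT\le1+\frac1c(c+c)=3$. Since $\E[X_2]\ge c^2$, the order $(1,2)$ costs $\E[X_1]\ge c$. Since $X_2\ge c$ and $\E[X_1]\ge c$, the order $(2,1)$ also costs at least $c$.
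\end{proof}

\section{Multiple Units with IID Distributions}\label{sec:multi}

For the upper bound in Theorem~\ref{thm:multi}, we may assume $L\ge1$ and $2\le k\le n-1$. Indeed, every algorithm has ratio at most $b$, the case $k=n$ is trivial, and $k=1$ is covered by the bound $b^{1/e}$.

\subsection{The Backlog Algorithm}

Let $p=(k-1)/n$ and $\kappa(s)=\ln(1-p+pe^s)-ps$. The function $\kappa$ increases continuously from $0$ to $\infty$ on $[0,\infty)$. We define $s>0$, a target pace $q\in(p,1)$, and a backlog budget $M$ by
\[
n\kappa(s)=\frac{4L}{(1+e^a)^2},\qquad q=\frac1s\ln(1-p+pe^s),\qquad M=n(q-p).
\]
Note that $Ms=n\kappa(s)\le L$. Write $\bar q=1-q$, and let
\[
\alpha(\delta)=\frac{1-e^{-q\delta}}{1-e^{-\delta}}\quad(\delta\ne0),\qquad\alpha(0)=q .
\]
This is the mass of $[0,q]$ under the density proportional to $e^{-\delta x}$ on $[0,1]$, so $\alpha$ is strictly increasing. Direct substitution gives
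\begin{equation}\label{eq:balance}
\alpha(-s)=p,\qquad\alpha(\delta)\,e^{-\bar q\delta}+(1-\alpha(\delta))\,e^{q\delta}=1 .
\end{equation}

For $x\in[0,M]$, define $y(x)\in[e^{-a},e^a]$ by
\[
x=\frac M2\left(y-e^{-a}+a+\ln y\right).
\]
By~\eqref{eq:a}, $y(0)=e^{-a}$ and $y(M)=e^a$. Extend $y$ as a constant on each side of $[0,M]$, and put $\delta(x)=s\cdot y(x)$.

\begin{tcolorbox}[title=Backlog Algorithm]
\textbf{Set $S_0=0$. Upon the arrival of $X_t$, with quantile $U_t$:}
\begin{itemize}
\item let $\alpha_t=\alpha(\delta(S_{t-1}+q))$, \ $\xi_t=\mathbf 1(U_t\le\alpha_t)$, \ and $S_t=S_{t-1}+q-\xi_t$;
\item accept $X_t$ if $\xi_t=1$ and fewer than $k$ units have been bought, or if $n-t+1$ units are still missing.
\end{itemize}
\end{tcolorbox}

The backlog $S_t$ is updated for all $t\le n$, even after $k$ units have been bought.

\subsection{Upper Bound on the Competitive Ratio}

We first show that the threshold $\alpha(\delta)$ is not too high, as measured by relative entropy. Let $\lambda(\delta)=\ln\frac{\sinh(\delta/2)}{\delta/2}$, with $\lambda(0)=0$. This function is even, and increasing on $[0,\infty)$. From the definition of $\alpha$,
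\begin{equation}\label{eq:sinh}
\alpha(\delta)=q\,e^{\bar q\delta/2+\lambda(q\delta)-\lambda(\delta)},\qquad
1-\alpha(\delta)=\bar q\,e^{-q\delta/2+\lambda(\bar q\delta)-\lambda(\delta)} .
\end{equation}

\begin{lemma}\label{lem:KL}
For all $\delta$, we have $D(p\,\|\,\alpha(\delta))\le\dfrac{q-p}{4s}\,(s+\delta)^2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sinh}, $D(p\,\|\,\alpha(\delta))=\frac{q-p}2\,\delta+R(\delta^2)$, where
\[
R(\delta^2)=D(p\|q)+p\,[\lambda(\delta)-\lambda(q\delta)]+(1-p)\,[\lambda(\delta)-\lambda(\bar q\delta)] .
\]
The product formula for $\sinh$ gives $\lambda(\delta)=\sum_{j\ge1}\ln\big(1+\delta^2/(2\pi j)^2\big)$. For $c\in[0,1]$, the function $\ln(1+r)-\ln(1+cr)$ is concave on $r\ge0$, since its second derivative is $(\frac c{1+cr})^2-(\frac1{1+r})^2\le0$. Hence $R$ is concave.

As $\alpha(-s)=p$, the function $D(p\,\|\,\alpha(\delta))$ and its derivative both vanish at $\delta=-s$. This gives $R(s^2)=\frac{(q-p)s}2$ and $R'(s^2)=\frac{q-p}{4s}$. Bounding $R$ by its tangent at $s^2$,
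\[
D(p\,\|\,\alpha(\delta))\le(q-p)\left(\frac\delta2+\frac s2+\frac{\delta^2-s^2}{4s}\right)=\frac{q-p}{4s}(s+\delta)^2.\qedhere
\]
\end{proof}

Our potential is the increasing convex function $\Psi(x)=\gamma L+\int_0^x\delta(r)\,\d r$ on $\mathbb R$. On $(0,M)$ we have $y'=\frac2M\cdot\frac y{1+y}$. Therefore $\delta(\cdot)$ is $(2s/M)$-Lipschitz, and $\frac{Ms}4(1+y)^2$ has derivative $\delta(x)$. At $x=0$ this expression equals $L\frac{(1+e^{-a})^2}{(1+e^a)^2}=\gamma L$. Together with Lemma~\ref{lem:KL}, this shows that for $x\in[0,M]$,
\begin{equation}\label{eq:psi}
nD\big(p\,\|\,\alpha(\delta(x))\big)\le\frac{Ms}4(1+y(x))^2=\Psi(x)\le\Psi(M)=L .
\end{equation}

The next lemma collects estimates that hold uniformly in $k$ and $n$.

\begin{lemma}\label{lem:param}
We have $p\le qe^{-\bar qs/2}$. Moreover, for every $x\in\mathbb R$ and $\delta=\delta(x)$,
\[
s/2\le\delta\le5L,\qquad\alpha(\delta)/q\le3+7\ln(1+L),\qquad(1-\alpha(\delta))\,e^{q\delta}\le\bar q(1+\delta).
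\]
\end{lemma}
\begin{proof}
The first claim is~\eqref{eq:sinh} at $-s$, since $\lambda(qs)\le\lambda(s)$. Next, $\kappa(0)=\kappa'(0)=0$ and $\kappa''(r)\ge p(1-p)e^{-r}$ for $r\ge0$, so $\kappa(s)\ge p(1-p)(s-1)$. Since $np(1-p)\ge1/2$ and $n\kappa(s)\le L$, we get $s\le1+2L\le3L$. The bounds on $\delta$ follow from $e^a<5/3$.

From $\delta/(1-e^{-\delta})\le1+\delta$ we obtain
\[
\alpha(\delta)\le q(1+\delta),\qquad(1-\alpha(\delta))\,e^{q\delta}=\frac{1-e^{-\bar q\delta}}{1-e^{-\delta}}\le\bar q(1+\delta).
\]
If $q\ge1/2$ or $s\le1$, then $\alpha(\delta)/q\le\min\{1/q,1+\delta\}\le3$. Otherwise $M\le L$, and
\[
e^{s/4}\le e^{\bar qs/2}\le\frac qp=1+\frac M{k-1}\le1+L .
\]
In this case $\delta\le e^as\le7\ln(1+L)$.
\end{proof}

\begin{lemma}\label{lem:moment}
For all $0\le t\le n$, we have $\E[e^{\Psi(S_t)}]\le Kb^\gamma$, where $K=e^{12}(1+L)^{28}$.
\end{lemma}
\begin{proof}
Condition on $S_{t-1}=x$, and let $\delta_+=\delta(x+q)$ and $\delta_-=\delta(x-\bar q)$. Then $0\le\delta_+-\delta_-\le2s/M$ and $\delta_-\ge s/2$. The backlog moves to $x-\bar q$ with probability $\alpha_t=\alpha(\delta_+)$, and to $x+q$ otherwise. By convexity of $\Psi$ and~\eqref{eq:balance},
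\begin{align*}
\E\big[e^{\Psi(S_t)-\Psi(x)}\mid S_{t-1}=x\big]
&\le\alpha_te^{-\bar q\delta_-}+(1-\alpha_t)e^{q\delta_+}\\
&=1+\alpha_t\big(e^{-\bar q\delta_-}-e^{-\bar q\delta_+}\big)
\le1+\alpha_t\cdot\frac{2\bar qs}M\,e^{-\bar qs/2}.
\end{align*}
Lemma~\ref{lem:param} gives $M\ge nq(1-e^{-\bar qs/2})$. So the last term is at most
\[
\frac{2\alpha_t}{nq}\cdot\frac{\bar qs}{e^{\bar qs/2}-1}\le\frac{4\alpha_t}{nq}\le\frac{12+28\ln(1+L)}n=\frac{\ln K}n .
\]
The lemma follows by induction from $e^{\Psi(0)}=b^\gamma$.
\end{proof}

We can now compare the algorithm with the prophet at each quantile.

\begin{lemma}\label{lem:compare}
Let $C=3(1+\sqrt{2L})$. For all $t$ and all $u\in(0,1)$,
\[
\Pr[\alpha_t\ge u]\le CK(1+5L)\,b^\gamma\cdot W(u).
\]
\end{lemma}
\begin{proof}
For $x\in[0,M]$, let $u_x=\alpha(\delta(x))>p$. Lemma~\ref{lem:ZS} and~\eqref{eq:psi} give
\begin{equation}\label{eq:tail}
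\Pr[\Bin(n,u_x)\le k-1]\ge e^{-\Psi(x)}/C .
\end{equation}
If $u\le u_0$, then $W(u)\ge\Pr[\Bin(n,u_0)\le k-1]\ge b^{-\gamma}/C$, and the claim holds. If $u>u_M$, then $\Pr[\alpha_t\ge u]=0$.

Otherwise $u=u_x$ for some $x\in(0,M]$, and $\alpha_t\ge u$ implies $S_{t-1}\ge x-q$. By convexity, $\Psi(x-q)\ge\Psi(x)-q\delta(x)$. Markov's inequality and Lemma~\ref{lem:moment} then give
\[
\Pr[\alpha_t\ge u]\le Kb^\gamma e^{q\delta(x)-\Psi(x)} .
\]
On the other hand, $(1-u)W(u)$ is the probability that among $n$ trials with success probability $u$, the first fails and at most $k-1$ succeed. Given that at most $k-1$ succeed, the first fails with probability at least $1-p\ge\bar q$, by symmetry. So~\eqref{eq:tail} gives $(1-u)W(u)\ge\bar q\,e^{-\Psi(x)}/C$. Dividing and using Lemma~\ref{lem:param},
\[
\frac{\Pr[\alpha_t\ge u]}{W(u)}\le CKb^\gamma\cdot\frac{(1-u)e^{q\delta(x)}}{\bar q}\le CK(1+5L)\,b^\gamma.\qedhere
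\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:multi}]
Suppose the algorithm accepts an item with $\xi_t=0$, and take the first such $t$. Then $n-t+1$ units are missing at time $t$, so $\sum_{i<t}\xi_i=k-(n-t+1)$. Hence $\sum_{i\le n}\xi_i\le k-1$, that is, $S_n\ge M$. Since $U_t$ is independent of $\alpha_t$,
\[
\ALG\le\sum_{t=1}^n\E[X_t\xi_t]+kb\Pr[S_n\ge M]
=\sum_{t=1}^n\int_0^1Q(u)\Pr[\alpha_t\ge u]\,\d u+kb\Pr[S_n\ge M].
\]
By Lemmas~\ref{lem:compare} and~\ref{lem:opt}, the first term is at most $CK(1+5L)\,b^\gamma\cdot\OPT$. By Lemma~\ref{lem:moment} and $\Psi(M)=L$, the second is at most $kKb^\gamma\le Kb^\gamma\cdot\OPT$. The ratio is therefore $O(b^\gamma(1+L)^{30})$.
\end{proof}

\subsection{Lower Bound on the Competitive Ratio}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:multi}]
Let $b$ be large, $k=\lceil L^3\rceil$, $n=2k$, and $\epsilon=\sqrt{L/(2n)}=O(1/L)$. Consider the distribution on $[1,b]$ with
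\[
F\big(b^{z^2}\big)=\tfrac12+z\epsilon\quad\text{for }0\le z<1,\qquad F(b)=1 .
\]
By Hoeffding's inequality, the $k$-th smallest cost exceeds $x=b^{z^2}$ with probability at most $e^{-2nz^2\epsilon^2}=1/x$. Hence $\OPT\le k(1+L)$.

\emph{An unlucky history.}
Let $\mu=1/(1+e^a)$, and let $z(\tau)$ solve $zz'=2(z-\mu)^2$ with $z(0)=e^{-a}$. Put $w=z-\mu$, so that $w(0)=\mu e^{-a}$ and $\d\tau=\frac{w+\mu}{2w^2}\,\d w$. The time needed to reach $w=\mu e^a$, that is, $z=1$, is $a+\sinh a=1$. So $z$ increases from $e^{-a}$ to $1$ on $[0,1]$. Let $\tilde z=2\mu-z=\mu-w$. Then
\begin{equation}\label{eq:path}
\int_0^1\tilde z\,\d\tau=\int_{\mu e^{-a}}^{\mu e^a}\frac{\mu^2-w^2}{2w^2}\,\d w=0,\qquad
\int_0^\tau(z-\tilde z)^2=\int_0^\tau2zz'=z(\tau)^2-\gamma .
\end{equation}
Let $z_t$ and $\tilde z_t$ be the values of these functions at $(t-1)/n$, and let $\zeta_t=\mathbf 1(X_t\le b^{z_t^2})$. Then $\Pr[\zeta_t=1]=\frac12+z_t\epsilon$. Define a second law $\widetilde\Pr$, under which the costs are still independent,
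\[
\widetilde\Pr[\zeta_t=1]=\tfrac12+\tilde z_t\epsilon,
\]
and the conditional law of $X_t$ given $\zeta_t$ is unchanged. The algorithm's internal randomness has the same law under both.

\emph{Two likely events under $\widetilde\Pr$.}
By~\eqref{eq:path}, $\sum_t\zeta_t$ has mean $k+O(\epsilon)$, and its variance is $(1+o(1))n/4$. By the central limit theorem, $\widetilde\Pr[\sum_t\zeta_t<k]=\frac12+o(1)$.

Let $\Lambda_t$ be the log-likelihood ratio of $\widetilde\Pr$ to $\Pr$ on $(X_1,\ldots,X_t)$. It is a sum of independent terms, each of size $O(\epsilon)$, so its variance is $O(n\epsilon^2)=O(L)$. The $i$-th term has mean
\[
D\big(\tfrac12+\tilde z_i\epsilon\,\big\|\,\tfrac12+z_i\epsilon\big)=2\epsilon^2(z_i-\tilde z_i)^2+O(\epsilon^3).
\]
Since $2n\epsilon^2=L$ and $n\epsilon^3=O(1)$, \eqref{eq:path} gives $\widetilde\E[\Lambda_t]=L(z_t^2-\gamma)+O(1)$. By Kolmogorov's maximal inequality, there is an absolute constant $c$ such that, with probability at least $7/8$,
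\[
\Lambda_t\le L(z_t^2-\gamma)+c\sqrt L\quad\text{for all }t .
\]

\emph{The cost of any algorithm.}
With $\widetilde\Pr$-probability at least $1/4$, this bound holds and $\sum_t\zeta_t<k$. In that case the algorithm accepts some $X_t$ with $\zeta_t=0$, and for this item $X_te^{-\Lambda_t}\ge b^\gamma e^{-c\sqrt L}$. The decision on $X_t$ does not depend on later costs, so
\[
\ALG=\sum_t\widetilde\E\big[X_t\,e^{-\Lambda_t}\cdot\mathbf 1(X_t\text{ is accepted})\big]\ge\tfrac14\,b^\gamma e^{-c\sqrt L}.
\]
Dividing by $\OPT=O(L^4)$ completes the proof.
\end{proof}

\section{Matroid Constraints}\label{sec:matroid}

\subsection{Upper Bound on the Competitive Ratio}

Call an element \emph{cheap} if its cost is at most $\sqrt b$, and \emph{expensive} otherwise.

\begin{tcolorbox}[title=Single-threshold Algorithm for Matroids]
\textbf{Upon the arrival of $e$,} let $I$ be the accepted set and $R$ the set of elements yet to arrive:
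\begin{itemize}
\item accept $e$ if it is cheap and $e\notin\spn(I)$, or if $e\notin\spn(I\cup R)$.
\end{itemize}
\end{tcolorbox}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:matroid}]
The set $I$ stays independent and $I\cup R$ stays spanning, so the output is a basis. Let $r$ be the rank of the matroid, $C$ the set of cheap elements, and $e_1,\ldots,e_d$ the accepted expensive elements. When $e_i$ arrives, $\spn(I\cup R)$ contains $C$ and every $e_j$ with $j\ne i$, but it does not contain $e_i$. Hence $\mathrm{rank}(C)+d\le r$, and every basis has at least $d$ expensive elements. Every basis thus costs at least $(r-d)+d\sqrt b$, while the algorithm pays at most $(r-d)\sqrt b+db$.
\end{proof}

\subsection{Lower Bound on the Competitive Ratio}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:matroid}]
Let $b$ be large, and set
\[
j=\lceil L^{1/2}\rceil,\quad m=\big\lceil e^{L^{3/4}}\big\rceil,\quad\eta=\frac L{2j},\quad A=\eta+\ln m,\quad\epsilon=\frac{\eta+1+\ln(8j)}A=O(L^{-1/4}).
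\]
The ground set consists of $m$ classes of $w$ elements each, where $w$ is chosen below. A basis is any set of $m-j+1$ elements from distinct classes. In particular, the union of any $j$ classes meets every basis. The costs are IID on $\{1,\sqrt b,b\}$, with
\[
\Pr[X>1]=e^{-A/w},\qquad\Pr[X=b]=e^{-(A+\eta)/w}.
\]

\emph{The prophet.}
There is a basis with all costs at most $x$ unless $j$ classes have all their costs above $x$. By a union bound, this exception has probability at most $(me^{-A})^j=b^{-1/2}$ for $x=1$, and at most $(me^{-A-\eta})^j=b^{-1}$ for $x=\sqrt b$. Hence $\OPT\le3m$.

\emph{The algorithm.}
Call the last $\lceil\epsilon mw\rceil$ arrivals \emph{late} and the others \emph{early}. Choose $w$ so large that, with probability at least $1/2$ over the order, every class has between $(\epsilon-1/A)w$ and $(\epsilon+1/A)w$ late elements. Fix such an order, which we may even reveal to the algorithm.

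Call a class \emph{uncovered} if none of its early elements has cost $1$. The classes are uncovered independently, each with probability at least $e^{-(1-\epsilon)A-1}=8j/m$. Chebyshev's inequality for $\Bin(m,8j/m)$ shows that at least $j$ classes are uncovered with probability at least $3/4$.

Suppose the algorithm accepts an early element of cost at least $\sqrt b$ with probability at least $1/2$. Then its expected cost is at least $\sqrt b/2$. Otherwise, with probability at least $1/4$, there are $j$ uncovered classes from which it has accepted no early element. Condition on such an early history and fix $j$ of these classes. All their late elements have cost $b$ with probability at least
\[
e^{-j(\epsilon+1/A)(A+\eta)}=e^{-j(\eta+2+\ln(8j))(1+\eta/A)}=b^{-1/2}e^{-O(L^{3/4})},
\]
where we used $j\eta=L/2$ and $\eta/A=O(L^{-1/4})$. When this happens, the algorithm must pay at least $b$.

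In both cases the expected cost for this order is at least $\sqrt b\cdot e^{-O(L^{3/4})}$. Averaging over the order loses at most a factor $2$, and dividing by $\OPT\le3m$ completes the proof.
\end{proof}

\section{Conclusion}

We determined the optimal exponent of the minimization prophet inequality with $b$-bounded costs in three settings. It is $1/e$ for one item with order selection, $\gamma\approx0.3753$ for multiple units with IID costs, and $1/2$ for matroids with IID costs in random order.

Our upper and lower bounds still differ by factors of $b^{o(1)}$. The main open problem is to combine the settings: does order selection achieve the exponent $\gamma$ for $k$ units with non-identical costs, and does it achieve any exponent below $1/2$ for matroids? Also, our multi-unit algorithm needs the quantiles of the observed costs, whereas the single-item IID algorithm of~\cite{LW26} is distribution-oblivious. We do not know whether the exponent $\gamma$ is achievable without knowing the distribution.

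\begin{thebibliography}{CFHOV21}
\small
\bibitem[AB26]{AB26} Y.~Azar and I.~Biran. Competition complexity of min-prophet inequalities. arXiv:2611.39782, 2026.
\bibitem[ABF26]{ABF26} Y.~Azar, I.~Biran, and A.~Fiat. Multi choice min prophet. In \emph{ESA}, 2026.
\bibitem[Ala14]{Ala14} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM J. Comput.}, 43(2), 2014.
\bibitem[ASZ20]{ASZ20} S.~Agrawal, J.~Sethuraman, and X.~Zhang. On optimal ordering in the optimal stopping problem. In \emph{EC}, 2020.
\bibitem[BC23]{BC23} A.~Bubna and A.~Chiplunkar. Prophet inequality: Order selection beats random order. In \emph{EC}, 2023.
\bibitem[CFHOV21]{CFHOV21} J.~Correa, P.~Foncea, R.~Hoeksma, T.~Oosterwijk, and T.~Vredeveld. Posted price mechanisms and optimal threshold strategies for random arrivals. \emph{Math. Oper. Res.}, 46(4), 2021.
\bibitem[EFKT01]{EFKT01} R.~El-Yaniv, A.~Fiat, R.~M. Karp, and G.~Turpin. Optimal search and one-way trading online algorithms. \emph{Algorithmica}, 30(1), 2001.
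\bibitem[EHKS18]{EHKS18} S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla. Prophet secretary for combinatorial auctions and matroids. In \emph{SODA}, 2018.
\bibitem[EHLM17]{EHLM17} H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat, and M.~Monemizadeh. Prophet secretary. \emph{SIAM J. Discrete Math.}, 31(3), 2017.
\bibitem[Haj82]{Haj82} B.~Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Adv. Appl. Probab.}, 14(3), 1982.
\bibitem[Hil83]{Hil83} T.~P. Hill. Prophet inequalities and order selection in optimal stopping problems. \emph{Proc. Amer. Math. Soc.}, 88(1), 1983.
\bibitem[HK82]{HK82} T.~P. Hill and R.~P. Kertz. Comparisons of stop rule and supremum expectations of i.i.d.\ random variables. \emph{Ann. Probab.}, 10(2), 1982.
\bibitem[JJ00]{JJ00} T.~S. Jaakkola and M.~I. Jordan. Bayesian parameter estimation via variational methods. \emph{Stat. Comput.}, 10, 2000.
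\bibitem[KS77]{KS77} U.~Krengel and L.~Sucheston. Semiamarts and finite values. \emph{Bull. Amer. Math. Soc.}, 83(4), 1977.
\bibitem[KW12]{KW12} R.~Kleinberg and S.~M. Weinberg. Matroid prophet inequalities. In \emph{STOC}, 2012.
\bibitem[LM24]{LM24} V.~Livanos and R.~Mehta. Minimization is harder in the prophet world. In \emph{SODA}, 2024.
\bibitem[LM25]{LM25} V.~Livanos and R.~Mehta. Minimization I.I.D. prophet inequality via extreme value theory: A unified approach. In \emph{EC}, 2025.
\bibitem[LPS09]{LPS09} J.~Lorenz, K.~Panagiotou, and A.~Steger. Optimal algorithms for $k$-search with application in option pricing. \emph{Algorithmica}, 55(2), 2009.
\bibitem[LW26]{LW26} H.~Li and X.~Wu. Minimization prophet inequality with bounded costs. arXiv:2609.06464, 2026.
\bibitem[PT22]{PT22} B.~Peng and Z.~G. Tang. Order selection prophet inequality: From threshold optimization to arrival time design. In \emph{FOCS}, 2022.
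\bibitem[PT26]{PT26} B.~Peng and Z.~G. Tang. Order-selection prophet inequality (almost) goes I.I.D. arXiv:2610.34892, 2026.
\bibitem[ZS13]{ZS13} A.~M. Zubkov and A.~A. Serov. A complete proof of universal inequalities for the distribution function of the binomial law. \emph{Theory Probab. Appl.}, 57(3), 2013. arXiv:1207.3838.
\end{thebibliography}

\end{document}
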